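\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bfA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\length}{\operatorname{length}}
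\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\isom}{\simeq}
\newcommand{\setmin}{\smallsetminus}
\newcommand{\Mus}{Musta{\c{t}}{\u{a}}}

\begin{document}
\title{Discrepancies of fine log varieties via jet schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the least codimension of a contact locus in the log jet schemes of a fine log variety in terms of discrepancies. It follows that the irreducibility criterion of Karu and Staal holds for all local complete intersection log varieties, in any characteristic, with no assumption on normality, saturation or the strata. We also prove a form of the criterion that holds without the complete intersection hypothesis.
\end{abstract}

\maketitle

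\section{Introduction}

K.~Karu and A.~Staal proved in \cite{KS} a logarithmic version of a theorem of M.~\Mus\ \cite{Mustata}: in characteristic zero, a normal local complete intersection log variety is canonical exactly when all its log jet schemes are irreducible. They assume that the log structure is saturated and that its strata have the expected dimension. We show that the assumptions on the characteristic, normality, saturation and the strata can all be dropped, and we find a form of the criterion that is valid for every log variety.

Let $k$ be an algebraically closed field of any characteristic. By a \emph{log variety} we mean a fine log scheme $\bX=(X,\cM_X)$ in the sense of \cite{Kato}, where $X$ is a variety over $k$ and $\cM_X$ is trivial at the generic point. Put $d=\dim X$, and let $X^\circ$ be the dense open set on which $X$ is smooth and $\cM_X$ is trivial.

We write $J_m(\bX)$ for the scheme underlying the $m$-th log jet scheme of S.~Dutter \cite{Dutter}. Its part over $X^\circ$ is the ordinary jet scheme $J_m(X^\circ)$. The closure of this part is an irreducible component of dimension $(m+1)d$, called the \emph{main component}. Our main result is the following.

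\begin{theorem}\label{thm-main}
Let $\bX$ be a log variety of dimension $d$.
\begin{enumerate}
\item $\bX$ is MJ-canonical if and only if, for all $m>0$, the main component is the only component of $J_m(\bX)$ of dimension at least $(m+1)d$.
\item In each of the following cases, $\bX$ is MJ-canonical if and only if $J_m(\bX)$ is irreducible for all $m>0$:
\begin{enumerate}
\item $\bX$ is a local complete intersection log variety;
\item $\operatorname{char}k=0$, and $\bX$ is saturated of log embedding codimension at most $2$;
\item $\operatorname{char}k=0$, and $\bX$ is saturated and normal, of log embedding codimension at most $3$, with $K_\bX$ Cartier.
\end{enumerate}
\end{enumerate}
\end{theorem}

Let us explain the terms. A prime divisor $E$ over $X$, with local ring $\cO_E$, gives a map of log differentials $\Omega_\bX\otimes\cO_E\to\Omega_{\cO_E}(\log E)$. Let $a(E)$ be the length of its cokernel minus the length of its kernel. This is a logarithmic version of the Mather--Jacobian log discrepancy. Let $r(E)$ be the rank of $\overline{\cM}_X^{gp}$ at the center of $E$. We call $\bX$ \emph{MJ-canonical} if $a(E)\geq1$ whenever $r(E)=0$, and $a(E)\geq0$ whenever $r(E)>0$. The \emph{log embedding codimension} is the maximum of $\dim_k\Omega_\bX\otimes k(x)-d$ over the closed points $x$, and $K_\bX=K_X+D_X$ is the canonical divisor of \cite{KS}.

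A local complete intersection log variety is locally a complete intersection in $\Spec k[P]$, where $P$ is any fine monoid. In this case $a(E)$ is the log discrepancy defined by the Poincar\'e residue, and under the hypotheses of \cite{KS} being MJ-canonical is the same as being canonical (Proposition~\ref{prop-compare}). Thus case (a) contains \cite[Theorem~1.1]{KS}. Karu and Staal suggest that their theorem might extend to non-normal log varieties, and that a log variety with an oversized stratum might be shown to be non-canonical. Case (a) and Corollary~\ref{cor-strata} confirm both suggestions.

Theorem~\ref{thm-main} rests on an exact formula. For an ideal sheaf $\fa\subset\cO_X$ and $1\leq e\leq m+1$, let $J_m(\bX)^{\fa,e}$ be the closed set of log jets along which $\fa$ vanishes to order at least $e$.

\begin{theorem}\label{thm-formula}
For every log variety $\bX$, every nonzero ideal sheaf $\fa$ and every $e\geq1$,
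\[ \inf_{m\geq e-1}\bigl((m+1)d-\dim J_m(\bX)^{\fa,e}\bigr)=\inf_{E,\,q}\bigl(q\,a(E)+r(E)\bigr). \]
On the right, $E$ is a prime divisor over $X$ and $q$ is a positive integer with $q\ord_E\fa\geq e$.
\end{theorem}

We draw two further consequences. In characteristic zero, a saturated log variety with irreducible log jet schemes is automatically normal, with rational singularities (Theorem~\ref{thm-rational}). For local complete intersections in toric varieties, we determine when all log jet schemes are equidimensional and when they are all normal (Theorem~\ref{thm-normal}). This extends results of L.~Ein and \Mus\ \cite{EM1}.

For the trivial log structure, Theorems~\ref{thm-main}(1) and~\ref{thm-formula} are essentially the description of Mather--Jacobian discrepancies by jets due to S.~Ishii \cite{Ishii} and to T.~de~Fernex and R.~Docampo \cite{dFD}. Ishii and A.~Reguera treat arbitrary characteristic in \cite{IR}, and the smooth case goes back to \cite{ELM}. We claim no novelty for these two statements when the log structure is trivial. In log geometry, B.~Fleming \cite{Fleming} characterized irreducibility of the log arc scheme in characteristic zero. L.~Herr \cite{Herr} studied jets whose source has a non-trivial log structure; these are close in spirit to the sections used below.

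The proof in \cite{KS} goes through a toric resolution, inversion of adjunction and multiplier ideals. Our proof of Theorem~\ref{thm-formula} uses none of these. Arcs with prescribed contact along the log structure are sections of a scheme over $k[t]$. The jets of such sections degenerate to log jets, and for high contact they agree with log jets, in both cases up to a group of dimension $r(E)$. It then remains to count jets of sections by Hensel's lemma.

Part (2) of Theorem~\ref{thm-main} is false for arbitrary log varieties, and the bound $3$ in case (c) is sharp (Example~\ref{ex-sharp}). We do not know whether the bound $2$ in case (b) can be raised to $3$.

\section{Log varieties}

Varieties are integral and separated, and log structures are taken in the Zariski topology. We write $\NN$ for the monoid of non-negative integers and put $\dim\emptyset=-\infty$.

\subsection{Charts and strata}

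For $x\in X$ let $r(x)=\rank\overline{\cM}_{X,x}^{gp}$, and let $X_l=r^{-1}(l)$. A fine monoid of rank zero without non-trivial units is trivial, so $X_0$ is the open set on which $\cM_X$ is trivial.

All our statements are local on $X$. When we speak of a \emph{chart}, we assume that $X$ is affine and that $\cM_X$ is associated to a homomorphism $\alpha:P\to\cO_X(X)$ with $P$ fine. Since $X_0\neq\emptyset$, no $\alpha(p)$ is zero. We put
\[ B=\Spec k[P],\qquad T=\Spec k[P^{gp}],\qquad N=\rank P^{gp}, \]
and we also regard $\alpha$ as a morphism $X\to B$. The group scheme $T$ is dense and open in $B$ and acts on it. Both have pure dimension $N$, but they need not be reduced or irreducible. The chart is \emph{toric} if $P$ is saturated and $P^{gp}$ is torsion free; then $B$ is a normal toric variety. A saturated log variety has a toric chart near each point \cite[Lemma~1.6]{Kato-toric}.

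For a face $F$ of $P$, let $b_F\in B$ be the point at which the monomial $\chi^p$ is $1$ for $p\in F$ and $0$ for $p\notin F$. Every closed point of $B$ is a translate of some $b_F$. The stabilizer of $b_F$ is $T_F=\Spec k[P^{gp}/F^{gp}]$. Its dimension $r_F$ is zero only for $F=P$. Let $X_F$ be the set of points at which $\alpha(p)$ is nonzero exactly for $p\in F$. Then $r=r_F$ on $X_F$.

\subsection{Log differentials}

In a chart, the sheaf of log differentials is
\[ \Omega_\bX=\bigl(\Omega_X\oplus(\cO_X\otimes P^{gp})\bigr)\big/\bigl(d\alpha(p)-\alpha(p)\otimes p: p\in P\bigr). \]
It has generic rank $d$. Let $\Jac_\bX$ be its $d$-th Fitting ideal. The zero set $\Sing\bX$ of this ideal consists of the points at which $\Omega_\bX$ needs more than $d$ generators.

We will work with the ordinary morphism
\[ g:Z=X\times T\to B,\qquad g(x,u)=u^{-1}\cdot\alpha(x). \]
It is a presentation of the map $X\to[B/T]$ that is basic in M.~Olsson's approach to log geometry \cite{Olsson}. From $g^*\chi^p=\alpha(p)\chi^{-p}$ we see that $\Omega_{Z/B}$ is the pullback of $\Omega_\bX$. Let $Z_F$ be the scheme theoretic fibre $g^{-1}(b_F)$. Translation by $T$ identifies every closed fibre $Z_b$ with some $Z_F$. Note that $Z_P\isom X_0$.

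\begin{lemma}\label{lem-smooth}
For a toric chart, $g$ is smooth at all points lying over $X\setmin\Sing\bX$.
\end{lemma}

\begin{proof}
Let $z$ be such a closed point and $b=g(z)$. The fibre $Z_b$ has embedding dimension at most $d$ at $z$, so there is a surjection $\widehat\cO_{B,b}[[w_1,\ldots,w_d]]\to\widehat\cO_{Z,z}$. The source is a domain because $B$ is normal, and both rings have dimension $N+d$. Hence the map is an isomorphism.
\end{proof}

\subsection{Complete intersections}

\begin{definition}
A log variety is a \emph{local complete intersection} (l.c.i.) if near each point it has a chart for which $\alpha$ identifies $X$ with the subscheme $V(f_1,\ldots,f_c)$ of an open subset of $B$, where $c=N-d$. If these charts can be chosen toric, we call it a \emph{toric l.c.i.}
\end{definition}

We impose no condition on the intersections of $X$ with the orbits of $T$. In such a chart $\Omega_\bX$ is the quotient of $\cO_X\otimes P^{gp}$ by $df_1,\ldots,df_c$. The sheaf $\cO_X\otimes P^{gp}$ is free of rank at least $N$. Since $\Omega_\bX$ has generic rank $d$, this rank is exactly $N=d+c$.

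\subsection{Discrepancies}

A \emph{divisor over $X$} is a prime divisor $E$ on a normal variety $V$ with a birational morphism $V\to X$. Its \emph{center} is the image of its generic point. Since $k$ is perfect, we may shrink $V$ so that $V$ and $E$ are smooth. We will use Zariski's lemma \cite[Lemma~2.45]{KM}: in a function field of transcendence degree $n$ over $k$, a discrete valuation ring containing $k$ whose residue field has transcendence degree at least $n-1$ is the local ring of a prime divisor on a normal variety with that function field.

Let $\phi$ be a map of finite modules over a discrete valuation ring that is an isomorphism over the fraction field. Put
\[ \ind\phi=\length\coker\phi-\length\ker\phi. \]
This number is additive in compositions. It is multiplied by $q$ under an extension of discrete valuation rings of ramification index $q$. With this notation,
\[ a(E)=\ind\bigl(\Omega_\bX\otimes\cO_E\to\Omega_V(\log E)\otimes\cO_E\bigr), \]
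where $1\otimes p$ maps to $d\alpha(p)/\alpha(p)$. The kernel is the torsion submodule and has length $\ord_E\Jac_\bX$. For the trivial log structure, $a(E)$ is the Mather--Jacobian log discrepancy of \cite{dFD,Ishii}. If the center of $E$ lies in $X^\circ$, then the map is injective and factors through $\Omega_V\otimes\cO_E$, so $a(E)\geq1$.

The number $a(E)$ can be computed from residues. Present $\Omega_\bX$ locally by generators $e_1,\ldots,e_{d+c}$ and finitely many relations. Each set $\rho=\{\rho_1,\ldots,\rho_c\}$ of generically independent relations defines a rational $d$-form $\omega_\rho$ by the rule
$\omega_\rho\wedge\rho_1\wedge\cdots\wedge\rho_c=e_1\wedge\cdots\wedge e_{d+c}$.
Over $\cO_E$ this form is $h^{-1}$ times a generator of the determinant of $\Omega_\bX\otimes\cO_E$ modulo torsion, where $h$ generates the ideal of $c\times c$ minors of $\rho$. The least value of $\ord_Eh$, as $\rho$ varies, is $\ord_E\Jac_\bX$. Therefore
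\begin{equation}\label{eq-residue}
a(E)=1+\max_\rho\,\ord_E\omega_\rho.
\end{equation}
An l.c.i.\ has a presentation with exactly $c$ relations. In that case $a(E)=1+\ord_E\omega$ for a single form $\omega$, the Poincar\'e residue along $X$ of the invariant volume form of $T$ divided by $f_1\cdots f_c$.

Suppose that $\bX$ is saturated and normal. Following \cite{KS}, let $D_X$ be the divisor supported on $X\setmin X_0$ whose coefficient along a component is the order of the ideal generated there by the non-units of $\cM_X$. Put $K_\bX=K_X+D_X$. The support of $D_X$ is all of $X\setmin X_0$, because this set is locally defined by one equation.

\begin{proposition}\label{prop-compare}
Let $\bX$ be saturated and normal. Assume that $X_l$ has codimension at least $l$ for all $l$ and that $K_\bX$ is $\QQ$-Cartier. Then $a(E)$ is at most the log discrepancy of $E$ for the pair $(X,D_X)$. Equality holds if $\bX$ is an l.c.i.
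\end{proposition}

\begin{proof}
First let $E$ be a prime divisor on $X$, so that $r(E)\leq1$. If $r(E)=0$, then $a(E)=1$. If $r(E)=1$, then at the generic point of $E$ the log structure is given by $\NN\to\cO_E$, $1\mapsto h$. The map $\Omega_X\otimes\cO_E\to\Omega_\bX\otimes\cO_E$ is injective with cokernel $\cO_E/(h)$, so additivity gives $a(E)=1-\ord_Eh$. In both cases
\begin{equation}\label{eq-codim1}
a(E)=1-\ord_ED_X.
\end{equation}
By \eqref{eq-residue}, the divisor $G_\rho=-\operatorname{div}\omega_\rho-D_X$ is effective, and it is zero for the residue form of an l.c.i. It is $\QQ$-Cartier, being linearly equivalent to $-K_\bX$. The log discrepancy of an arbitrary $E$ for $(X,D_X)$ equals $1+\ord_E\omega_\rho+\ord_EG_\rho$. Now apply \eqref{eq-residue} again.
\end{proof}

By \cite[Proposition~2.8]{KS}, a log variety is canonical in the sense of that paper when $(X,D_X)$ is log canonical and $X\setmin D_X$ is canonical, and only then. So wherever that notion is defined, MJ-canonical implies canonical, and the converse holds for an l.c.i.

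\begin{example}
Let $P\subset\NN$ be generated by $2$ and $3$. The cuspidal curve $X=B$ is an l.c.i.\ with $\omega=dx/x$, where $x$ is the coordinate on the normalization. It is MJ-canonical but not normal. Next, give $\bfA^2$ the chart $\NN^3\to k[x,y]$ defined by $x,y,x+y$. This is a toric l.c.i.\ in which $X_3$ has codimension $2$. Here $\omega=dx\wedge dy/(xy(x+y))$, and the blowup of the origin has $a(E)=-1$.
\end{example}

\section{Log jet schemes}

Fix a chart. Let $j_m=\Spec k[t]/(t^{m+1})$, and let $U_m$ be the multiplicative group of truncated series $1+a_1t+\cdots+a_mt^m$.

\subsection{Equations for log jets}

For a log scheme $(S,\cM_S)$, the log structure of $S\times j_m$ is $\cM_S\times U_m$, and a log morphism to $\bX$ is a morphism of schemes together with a compatible homomorphism from $P$. As in \cite[Section~3]{KS}, where saturation is not used for this purpose, it follows that a point of $J_m(\bX)$ with values in a scheme $S$ is a pair $(\gamma,u)$. Here $\gamma:S\times j_m\to X$ is a jet, $u:P^{gp}\to U_m(S)$ is a homomorphism, and
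\[ \gamma^*\alpha(p)=\gamma_0^*\alpha(p)\cdot u(p)\qquad\text{for all }p\in P. \]
The subscript $0$ denotes restriction to $t=0$.

A jet of $Z$ is a pair $(\gamma,u)$ in which $u$ may take arbitrary invertible values. It lies in the relative jet scheme $J_m(Z/B)$ if all $\gamma^*\alpha(p)/u(p)$ are independent of $t$. Hence $(\gamma,u)\mapsto((\gamma,u/u_0),u_0)$ is an isomorphism
\begin{equation}\label{eq-relative}
J_m(Z/B)\isom J_m(\bX)\times T.
\end{equation}

\begin{lemma}\label{lem-lower}
If $\bX$ is an l.c.i., then every component of $J_m(\bX)$ has dimension at least $(m+1)d$.
\end{lemma}

\begin{proof}
The log jet scheme of $B$ is $B\times\Hom(P^{gp},U_m)$. It is equidimensional of dimension at least $(m+1)N$. In an open subset of it, $J_m(\bX)$ is defined by the $(m+1)c$ coefficients of $\gamma^*f_1,\ldots,\gamma^*f_c$.
\end{proof}

\subsection{Log jets and jets of the fibres}

We use the superscript $\fa,e$ for any space of jets on a scheme over $X$. It always denotes the closed subset on which the pullback of $\fa$ is contained in $(t^e)$.

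The substitutions $t\mapsto\lambda t$, for $\lambda\in\bfA^1$, act on ordinary and log jet schemes and preserve these subsets. They also preserve the irreducible components of any invariant closed subset. Taking $\lambda=0$, we see that each such component contains a constant jet.

The next lemma is a variant of \cite[Lemma~3.2]{KS}.

\begin{lemma}\label{lem-fibres}
There is a surjection from $J_m(Z_F)$ onto the part of $J_m(\bX)$ over $X_F$, with fibres of dimension $r_F$, which preserves the underlying jet of $X$. In particular,
\[ \dim J_m(\bX)^{\fa,e}=\max_F\bigl(\dim J_m(Z_F)^{\fa,e}-r_F\bigr). \]
\end{lemma}

\begin{proof}
A jet $(\gamma,u)$ of $Z$ lies in $Z_F$ if $\gamma^*\alpha(p)$ equals $u(p)$ for $p\in F$ and $0$ for $p\notin F$. Send it to $(\gamma,u/u_0)$. The preimages of a $k$-valued log jet over $x\in X_F$ correspond to the characters $u_0:P^{gp}\to k^*$ with $u_0(p)=\alpha(p)(x)$ for $p\in F$. Such characters exist because $k^*$ is divisible, and they form a coset of $T_F(k)$.
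\end{proof}

\subsection{Jets with prescribed contact}

For a scheme $\cX$ of finite type over $\bfA^1=\Spec k[t]$, let $\Gr_m(\cX)$ be the Greenberg scheme, which parametrizes $\bfA^1$-morphisms $j_m\to\cX$.

Let $\nu:P\to\NN$ be a homomorphism and $F=\nu^{-1}(0)$. Define $\cX^\nu\subset Z\times\bfA^1$ by the equations
\[ \alpha(p)=t^{\nu(p)}\chi^p,\qquad p\in P. \]
This is the base change of $g$ by the map $\bfA^1\to B$ given by $\nu$. Hence $\Omega_{\cX^\nu/\bfA^1}$ is the pullback of $\Omega_\bX$. The fibre of $\cX^\nu$ over $t=0$ is $Z_F$, and its complement is isomorphic to $X_0\times\Gm$.

\begin{lemma}\label{lem-degenerate}
We have $\dim\Gr_m(\cX^\nu)^{\fa,e}\leq\dim J_m(Z_F)^{\fa,e}$. If $\nu(p)>m$ for all $p\notin F$, then $\Gr_m(\cX^\nu)=J_m(Z_F)$.
\end{lemma}

\begin{proof}
Let $G\subset J_m(Z)^{\fa,e}\times\bfA^1$ be the closed set of triples $(\gamma,u,s)$ with
\[ \gamma^*\alpha(p)=(st)^{\nu(p)}u(p)\qquad\text{for all }p\in P. \]
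Its fibres over $s=1$ and $s=0$ are $G_1=\Gr_m(\cX^\nu)^{\fa,e}$ and $G_0=J_m(Z_F)^{\fa,e}$. It is invariant under $(\gamma(t),u(t),s)\mapsto(\gamma(\lambda t),u(\lambda t),\lambda s)$ for $\lambda\in\bfA^1$. If $C$ is a component of $G_1$, then the closure of $\bfA^1\cdot C$ is irreducible of dimension $\dim C+1$ and meets $G_0$. The intersection is defined by the single equation $s=0$, so $\dim G_0\geq\dim C$. The second statement is clear from the equations.
\end{proof}

\section{A proposition about schemes over a line}

Let $\cX$ be an affine scheme of finite type over $\bfA^1$. Let $\cU\subset\cX\setmin\{t=0\}$ be an irreducible open subscheme, smooth of relative dimension $d$ over $\bfA^1$, with function field $L$. A \emph{section} over a field $K\supset k$ is an $\bfA^1$-morphism $\Spec K[[t]]\to\cX$. It is \emph{good} if it maps the generic point to $\cU$.

A \emph{model} is an affine variety $\cY$, smooth over $\bfA^1$, whose fibre over $t=0$ is non-empty and irreducible, together with an $\bfA^1$-morphism $\cY\to\cX$ that is birational onto $\cU$. The local ring $\cO$ of that fibre defines a valuation $\ord_\cY$ of $L$ with $\ord_\cY t=1$. Put
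\[ \delta(\cY)=\ind\bigl(\Omega_{\cX/\bfA^1}\otimes\cO\to\Omega_{\cY/\bfA^1}\otimes\cO\bigr). \]

\begin{proposition}\label{prop-key}
Let $\fa$ be an ideal sheaf on $\cX$ and $e\geq1$.
\begin{enumerate}
\item If $\cY$ is a model with $\ord_\cY\fa\geq e$, then for all large $m$
\[ \dim\Gr_m(\cX)^{\fa,e}\geq(m+1)d-\delta(\cY). \]
\item Let $m\geq e-1$. Let $C\subset\Gr_m(\cX)^{\fa,e}$ be an irreducible closed set containing the truncation of a good section over $k$. Then there is a model $\cY$ with $\ord_\cY\fa\geq e$ and
\[ \delta(\cY)\leq(m+1)d-\dim C. \]
\end{enumerate}
\end{proposition}

The proof adapts arguments known for constant families: the dimension counts of \cite{DL}, the reduction to a complete intersection at an arc of least Jacobian order in \cite{EM2}, and the repeated blowing up of centers in \cite{IR}. Our blowups are N\'eron's dilatations \cite[Chapter~3]{BLR}. We give the details, because the schemes $\cX^\nu$ need not be reduced, equidimensional or flat over $\bfA^1$.

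\begin{lemma}\label{lem-hensel}
Let $f=(f_1,\ldots,f_c)$ be polynomials in $z=(z_1,\ldots,z_c)$ over $K[[t]]$, with Jacobian matrix $J$ and $\Delta=\det J$. Let $n\geq2\ell$.
\begin{enumerate}
\item If $z\in K[[t]]^c$ satisfies $f(z)\equiv0\bmod t^{n+1}$ and $\ord\Delta(z)=\ell$, then $f$ has a zero $z'\equiv z\bmod t^{n+1-\ell}$.
\item If $K=k$, then the set of $z\in(k[t]/(t^{n+1}))^c$ with $f(z)=0$ and $\ord\Delta(z)=\ell$ is empty or has dimension $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[ f(z+t^{n+1-\ell}w)=f(z)+t^{n+1-\ell}J(z)w+t^{2(n+1-\ell)}Q(w) \]
for a polynomial map $Q$. Multiply by the adjugate of $J(z)$ and divide by $t^{n+1}$. Modulo $t$, the result is a constant vector plus a nonzero scalar multiple of $w$. Hensel's lemma now gives (1).

The system $f$ has finitely many zeros with $\Delta\neq0$. By (1), every point of the set in (2) has the form $z'+t^{n+1-\ell}w$, where $z'$ is a zero with $\ord\Delta(z')=\ell$ and $w$ is taken modulo $t^\ell$. The condition on $w$ is $J(z')w\equiv0\bmod t^\ell$. The Smith normal form of $J(z')$ shows that its solutions form a vector space of dimension $\ell$.
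\end{proof}

\begin{lemma}\label{lem-image}
Let $\cV$ be smooth of relative dimension $d$ over $\bfA^1$, with non-empty fibre over $0$. Let $y_1,\ldots,y_d$ be regular functions such that $dy_1\wedge\cdots\wedge dy_d$ is $t^\beta$ times a generator of $\Omega^d_{\cV/\bfA^1}$. Then for $n\geq2\beta$ the image of $y:\Gr_n(\cV)\to J_n(\bfA^d)$ has codimension $\beta$.
\end{lemma}

\begin{proof}
Working locally, write $\cV=V(h_1,\ldots,h_s)\subset\bfA^{d+s}\times\bfA^1$. The Jacobian determinant of $(h,y)$ is $t^\beta$ times a unit on $\cV$. By Lemma~\ref{lem-hensel}(2), the non-empty closed fibres of the map have dimension $\beta$. Its source and target both have dimension $(n+1)d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-key}]
Embed $\cX$ as a closed subscheme of $\bfA^{d+c}\times\bfA^1$, and fix generators of its ideal.

(1) Let $\beta$ and $\ell$ be the lengths of the cokernel and the kernel in the definition of $\delta(\cY)$. The image of that map is free of rank $d$, so it is generated by the differentials of $d$ of the coordinates, say $y_1,\ldots,y_d$. After shrinking $\cY$, the hypothesis of Lemma~\ref{lem-image} holds, $\fa\cO_\cY\subset(t^e)$, and the pullback of $\Omega_{\cX/\bfA^1}$ is $\cO_\cY^d\oplus\bigoplus_i\cO_\cY/(t^{\ell_i})$ with $\sum\ell_i=\ell$.

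Let $n\geq\max(2\beta,\ell,e)$. The image of $\Gr_n(\cY)$ in $\Gr_n(\cX)^{\fa,e}$ has dimension at least $(n+1)d-\beta$. Each of its closed points is the truncation of a section $\gamma$ that factors through $\cY$. The ideal $(t^{n+1})/(t^{n+\ell+1})$ has square zero. Hence the fibre of $\Gr_{n+\ell}(\cX)\to\Gr_n(\cX)$ over this point is a torsor under
\[ \Hom\bigl(\gamma^*\Omega_{\cX/\bfA^1},(t^{n+1})/(t^{n+\ell+1})\bigr), \]
which has dimension $\ell d+\ell$. This proves the inequality for $m=n+\ell$.

(2) For a good section $\gamma$, let $\ell(\gamma)$ be the least order along $\gamma$ of a $c\times c$ minor of the Jacobian matrix of $\cX$ over $\bfA^1$. It is finite. Among the good sections over $k$ with truncation in $C$, choose $\gamma$ with $\ell=\ell(\gamma)$ minimal. Choose equations $f_1,\ldots,f_c$ of $\cX$, and name the coordinates $y_1,\ldots,y_d,z_1,\ldots,z_c$, so that $\Delta=\det(\partial f_i/\partial z_j)$ has order $\ell$ along $\gamma$.

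At the image of the generic point of $\gamma$, both $\cX$ and $V(f_1,\ldots,f_c)$ are smooth of relative dimension $d$, so they agree near this point. Hence there is a polynomial $h$ with $h(\gamma)\neq0$ and $V(f_1,\ldots,f_c)\cap\{h\neq0\}\subset\cU$. Fix $n$ such that
\[ n-\ell\geq\max\bigl(m,\ \ell,\ \ord h(\gamma)\bigr). \]

The $n$-jets of $\bfA^{d+c}$ with truncation in $C$ form a variety of dimension $\dim C+(n-m)(d+c)$. On this variety, the conditions $f_i\equiv0\bmod t^{n+1}$ are $(n-m)c$ equations. Take a component of their zero set through the $n$-jet of $\gamma$. Let $C'$ be its non-empty open subset on which $\ord\Delta\leq\ell$ and $\ord h\leq\ord h(\gamma)$. Then
\[ \dim C'\geq\dim C+(n-m)d. \]

Lift a $K$-point of $C'$ arbitrarily to $(y,z)\in K[[t]]^{d+c}$. By Lemma~\ref{lem-hensel}(1), we can change $z$ by a multiple of $t^{n+1-\ell}$ so that all $f_i$ vanish. The polynomial $h$ does not vanish on the result. We therefore get a good section of $\cX$ with truncation in $C$. For $K=k$, minimality of $\ell$ shows that all $c\times c$ minors have order at least $\ell$ along this section, hence at the given point of $C'$. So this holds at all points of $C'$, closed or not. Consequently $\ord\Delta=\ell$ on $C'$, and every section $\theta$ obtained in this way has $\ell(\theta)=\ell$.

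By Lemma~\ref{lem-hensel}(2), the fibres of $y:C'\to J_n(\bfA^d)$ have dimension at most $\ell$. The closure of its image therefore has codimension
\begin{equation}\label{eq-kappa}
\kappa\leq(m+1)d-\dim C+\ell.
\end{equation}

Now apply the construction to the generic point of $C'$, taking the coefficients of $y$ in degrees greater than $n$ to be new indeterminates. We obtain a good section $\theta=(y(t),z(t))$ over the resulting field $K$. For every $n'\geq n$, the $n'$-jet of $y(t)$ is the generic point of a subvariety of codimension $\kappa$ in $J_{n'}(\bfA^d)$. Thus Lemma~\ref{lem-image} gives:
\begin{itemize}
\item[$(*)$] If $\cV$ and $\beta$ are as in Lemma~\ref{lem-image} and $y(t)$ lifts to a section of $\cV$, then $\beta\leq\kappa$.
\end{itemize}
Moreover, $t,y_1(t),\ldots,y_d(t)$ are algebraically independent over $k$. Indeed, a relation would survive every specialization of the indeterminates, so as a polynomial in $y$ it would vanish on a product of $d$ infinite sets. Hence $\theta$ embeds $L$ in $K((t))$ and defines a valuation $w$ of $L$ with $w(t)=1$.

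We claim that the residue field of $w$ has transcendence degree at least $d$. Start with $\cV=\bfA^d\times\bfA^1$, $\beta=0$ and the section $y(t)$. Let $\xi\in\cV$ be the image of the closed point, and let $s$ be the codimension of its closure in the fibre $t=0$. Suppose that $s>0$. After shrinking $\cV$ around $\xi$, this closure is defined by $t=x_1=\cdots=x_s=0$, where $x_1,\ldots,x_d$ are \'etale coordinates over $\bfA^1$. Replace $\cV$ by
\[ \Spec\cO_\cV(\cV)[x_1/t,\ldots,x_s/t]. \]
This variety has the same function field and has \'etale coordinates $x_1/t,\ldots,x_s/t$, $x_{s+1},\ldots,x_d$. The section lifts to it, and $\beta$ increases by $s$. By $(*)$, we reach $s=0$ after finitely many steps. Then $k(\xi)$ has transcendence degree $d$ and embeds in the residue field of $w$, which proves the claim.

By Zariski's lemma, $w$ is the order along a prime divisor on a normal variety with function field $L$. Since $t$ is a uniformizer and $k$ is perfect, a small affine neighborhood of the generic point of this divisor is a model $\cY$. The section $\theta$ lifts to $\cY$, and we may assume that Lemma~\ref{lem-image} applies to $\cY$ and $y$. By $(*)$, the cokernel in the definition of $\delta(\cY)$ has length at most $\kappa$. The kernel has length $\ell(\theta)=\ell$. Now \eqref{eq-kappa} gives the bound on $\delta(\cY)$. Finally, $w(\fa)\geq e$ because the truncation of $\theta$ lies in $C$.
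\end{proof}

\section{Proof of the main theorem}

\subsection{The formula for contact loci}

Both sides of the formula in Theorem~\ref{thm-formula} can be computed on a finite open cover, so we fix a chart. We apply Proposition~\ref{prop-key} to the schemes $\cX^\nu$, with $\cU=X^\circ\times\Gm$ and $L=k(X)(t)$.

\begin{lemma}\label{lem-div-to-jets}
Let $E$ be a divisor over $X$ with $q\ord_E\fa\geq e$. Then for all large $m$
\[ \dim J_m(\bX)^{\fa,e}\geq(m+1)d-q\,a(E)-r(E). \]
\end{lemma}

\begin{proof}
Put $\mu(p)=\ord_E\alpha(p)$, $\nu=q\mu$ and $F=\nu^{-1}(0)$. The center of $E$ lies in $X_F$, so $r(E)=r_F$. Realize $E$ as a smooth divisor $\{\pi=0\}$ on a smooth affine variety $V$ on which $\alpha(p)=\pi^{\mu(p)}\epsilon_p$ with $\epsilon_p$ invertible. Let
\[ \cY=\{\pi=t^qs\}\subset V\times\Gm\times\bfA^1, \]
where $s$ is the coordinate on $\Gm$. This is a base change of the smooth map $\pi/s:V\times\Gm\to\bfA^1$. Its fibre over $t=0$ is $E\times\Gm$, with complement $(V\setmin E)\times\Gm$. Sending $\chi^p$ to $s^{\mu(p)}\epsilon_p$ makes $\cY$ a model of $\cX^\nu$.

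The valuation $\ord_\cY$ restricts to $q\ord_E$. The sheaf $\Omega_{\cY/\bfA^1}$ is generated by $\Omega_V$ and $ds/s$, with the relation $d\pi=\pi\,ds/s$. It is therefore the pullback of $\Omega_V(\log E)$, and $\delta(\cY)=q\,a(E)$. For large $m$, Proposition~\ref{prop-key}(1) and Lemmas~\ref{lem-degenerate} and~\ref{lem-fibres} give
\begin{align*}
(m+1)d-q\,a(E)&\leq\dim\Gr_m(\cX^\nu)^{\fa,e}\\
&\leq\dim J_m(Z_F)^{\fa,e}\leq\dim J_m(\bX)^{\fa,e}+r_F.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem-jets-to-div}
Let $m\geq e-1$ and suppose that $J_m(Z_F)^{\fa,e}$ is non-empty. Then there are a divisor $E$ with center in $X_F$ and an integer $q\geq1$ such that $q\ord_E\fa\geq e$ and
\[ q\,a(E)\leq(m+1)d-\dim J_m(Z_F)^{\fa,e}. \]
\end{lemma}

\begin{proof}
Let $C$ be a component of $J_m(Z_F)^{\fa,e}$ of largest dimension. It contains the constant jet at some closed point $(x,u_1)\in Z_F$. Normalizing a curve through $x$ that meets $X^\circ$, we find an arc $\sigma:\Spec k[[t]]\to X$ centered at $x$ with generic point in $X^\circ$. Replace $t$ by $t^{m+1}$ in $\sigma$, and write
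\[ \sigma^*\alpha(p)=t^{\nu(p)}u(p),\qquad u(p)\in k[[t^{m+1}]]^*. \]
Then $\nu$ vanishes on $F$ and exceeds $m$ outside $F$, so $\Gr_m(\cX^\nu)=J_m(Z_F)$. The pair $(\sigma,u)$ is a good section of $\cX^\nu$, and its $m$-jet is the constant jet at $(x,u_0)$. Since $u_0/u_1\in T_F(k)$, we may translate $C$ so that it contains this jet.

Proposition~\ref{prop-key}(2) gives a model $\cY$ of $\cX^\nu$ with $\ord_\cY\fa\geq e$ and $\delta(\cY)\leq(m+1)d-\dim C$. The restriction of $\ord_\cY$ to $k(X)$ is non-trivial, because it is positive on $\fa\neq0$. Its residue field has transcendence degree at least $d-1$, because $L$ has transcendence degree one over $k(X)$. By Zariski's lemma the restriction has the form $q\ord_E$. Since the fibre of $\cX^\nu$ over $0$ is $Z_F$, the center of $E$ lies in $X_F$.

Let $\cO$ be the valuation ring of $\ord_\cY$. A uniformizer $\pi$ of $\cO_E$ is $t^q$ times a unit of $\cO$, so $d\pi/\pi$ lies in $\Omega_{\cY/\bfA^1}\otimes\cO$. Hence the map defining $\delta(\cY)$ factors as
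\[ \Omega_\bX\otimes\cO\to\Omega_{\cO_E}(\log E)\otimes\cO\to\Omega_{\cY/\bfA^1}\otimes\cO. \]
The first map has index $q\,a(E)$, and the second is injective. Thus $q\,a(E)\leq\delta(\cY)$.
\end{proof}

Lemma~\ref{lem-div-to-jets} gives the inequality $\leq$ in Theorem~\ref{thm-formula}. Lemmas~\ref{lem-jets-to-div} and~\ref{lem-fibres} give the inequality $\geq$. This proves Theorem~\ref{thm-formula}.

\subsection{The general case and the case of complete intersections}

Let $\fa$ be the ideal of $X\setmin X^\circ$. Every component of $J_m(\bX)$ other than the main one lies in $J_m(\bX)^{\fa,1}$, and this set meets the main component in a proper closed subset. So the condition on components in Theorem~\ref{thm-main}(1) says that
\[ \dim J_m(\bX)^{\fa,1}<(m+1)d\qquad\text{for all }m, \]
the case $m=0$ being automatic. By Theorem~\ref{thm-formula}, this holds if and only if $q\,a(E)+r(E)\geq1$ for all $q\geq1$ and all $E$ with center outside $X^\circ$. For $r(E)=0$ this means $a(E)\geq1$. For $r(E)>0$ it means $a(E)\geq0$. Divisors with center in $X^\circ$ always have $a(E)\geq1$. This proves part (1).

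In particular, a log variety with irreducible log jet schemes is always MJ-canonical. For the converse it suffices to show that all components of $J_m(\bX)$ have dimension at least $(m+1)d$. Lemma~\ref{lem-lower} does this for an l.c.i., and case (a) of part (2) follows.

\begin{corollary}\label{cor-strata}
Let $\bX$ be MJ-canonical. Then each non-empty stratum $X_l$ has pure codimension $l$, and $\Sing\bX$ has codimension at least $2$. In any chart, each non-empty closed fibre $Z_b$ of $g$ is generically smooth of pure dimension $d$, and $\dim J_m(Z_b)\leq(m+1)d$ for all $m$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem-jets-to-div} with $\fa$ as above and $e=1$. Since $a(E)\geq0$ for all $E$, we get $\dim J_m(Z_F)^{\fa,1}\leq(m+1)d$. The only jets of the fibres $Z_F$ not covered by this are those of $X^\circ\subset Z_P$. Hence $\dim J_m(Z_F)\leq(m+1)d$.

Every component of $Z_F$ has dimension at least $\dim Z-\dim B=d$. So the case $m=0$ shows that $Z_F$ has pure dimension $d$, and the case $m=1$ shows that it is generically smooth. The surjection $Z_F\to X_F$ has fibres of dimension $r_F$. Thus $X_F$ has pure dimension $d-r_F$, and $\Sing\bX$ is nowhere dense in it.

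It remains to bound the singular locus of $X_0$. The tangent spaces at its points have dimension at least $d+1$, and by part (1) their union has dimension less than $2d$. So this locus has dimension at most $d-2$.
\end{proof}

\subsection{Saturated log varieties in characteristic zero}

We use the following theorem \cite{dFD,EIM}: in characteristic zero, a variety that is MJ-canonical for the trivial log structure is normal and has rational singularities. In particular, it is Cohen--Macaulay. Here is the logarithmic version.

\begin{theorem}\label{thm-rational}
Let $\operatorname{char}k=0$, and let $\bX$ be saturated and MJ-canonical. Then $X$ is normal and has rational singularities. In any toric chart, $g$ is flat and its closed fibres are reduced and Cohen--Macaulay.
\end{theorem}

\begin{proof}
Let $f:B'\to B$ be a toric resolution and put $Z'=(Z\times_BB')_{red}$. By Lemma~\ref{lem-smooth} and Corollary~\ref{cor-strata}, the smooth locus of $g$ is dense in every closed fibre. Its preimage in $Z\times_BB'$ is therefore dense. This preimage is smooth over $B'$, so its part over the torus is dense in it. Hence $Z'$ is a variety birational to $Z$.

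We first show that $Z'$, with the trivial log structure, is MJ-canonical. We use part (1) of Theorem~\ref{thm-main}. The part of $Z'$ over the torus is $X_0\times T$, where the condition on jets holds. Let $C$ be a component of the set of $m$-jets of $Z'$ whose base point lies over $B'\setmin T$. It maps to the set of $m$-jets of $B'$ based in $B'\setmin T$, which has dimension $(m+1)N-1$. It also contains a constant jet, and the fibre of this map through the constant jet lies in some $J_m(Z_b)$. By Corollary~\ref{cor-strata}, $\dim C\leq(m+1)(d+N)-1$, as required.

Thus $Z'$ has rational singularities and is Cohen--Macaulay. The morphism $Z'\to B'$ has a smooth target and fibres of dimension $d$, so it is flat with Cohen--Macaulay fibres. Its fibre over a closed point $b'$ is a closed subscheme of $Z_b$, where $b=f(b')$, with the same support. It is generically reduced, hence reduced:
\begin{equation}\label{eq-reduced}
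Z'_{b'}=(Z_b)_{red}.
\end{equation}

Next we descend flatness to $B$. Let $z\in Z$ be a closed point, $b=g(z)$ and $R=\widehat\cO_{Z,z}$. Choose $w_1,\ldots,w_d\in\cO_{Z,z}$ restricting to a system of parameters on $Z_b$. Then $R$ is finite over $\Lambda=\widehat\cO_{B,b}[[w_1,\ldots,w_d]]$. Put
\[ V=B'\times_B\Spec\Lambda,\qquad V'=Z'\times_Z\Spec R. \]
Then $H^0(V,\cO_V)=\Lambda$ by flat base change, and $V'$ is finite over $V$. Let $\cA$ be the direct image of $\cO_{V'}$ on $V$.

The closed points of $V$ correspond to the closed points $b'\in f^{-1}(b)$. At such a point, the completion of $\cO_V$ is the regular ring $\widehat\cO_{B',b'}[[w]]$. The completion of $\cA$ is the Cohen--Macaulay ring $\widehat\cO_{Z',(z,b')}$, which has the same dimension. So $\cA$ is locally free. By \eqref{eq-reduced}, its fibre at $b'$ is $\cO_{(Z_b)_{red},z}/(w)$, a quotient of $R$ that does not depend on $b'$.

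Choose $s_1,\ldots,s_n\in R$ lifting a basis of this quotient. They form a basis of $\cA$ at every closed point, hence everywhere. Therefore $H^0(V,\cA)=\bigoplus_i\Lambda s_i$, and $R\to H^0(V,\cA)$ is surjective. It is also injective, because $Z'\to Z$ is a dominant map of varieties and $R$ is flat over $Z$. So $R$ is free over $\Lambda$, and $g$ is flat at $z$.

Now $Z\times_BB'$ is flat over $B'$ and reduced over the torus. It is therefore reduced and equal to $Z'$, which gives the statement about the fibres. Since $Rf_*\cO_{B'}=\cO_B$, flat base change shows that the derived direct image of $\cO_{Z'}$ is $\cO_Z$. Composing with a resolution of $Z'$, we see that $Z=X\times T$ is normal and has rational singularities. The same then holds for $X$.
\end{proof}

Together with Proposition~\ref{prop-compare}, this shows that one direction of \cite[Theorem~1.1]{KS} needs no l.c.i.\ hypothesis. A saturated log variety in characteristic zero with irreducible log jet schemes is normal and has strata of the expected dimension, and it is canonical whenever $K_\bX$ is Cartier.

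\subsection{The case of small codimension}

We now prove cases (b) and (c) of Theorem~\ref{thm-main}(2). Put $c=2$ in case (b) and $c=3$ in case (c).

For $c=2$, let $M$ be the space of $(n+1)\times n$ matrices, and let $H\subset M$ be defined by the maximal minors. For $c=3$, let $M$ be the space of alternating matrices of size $2n+1$, and let $H\subset M$ be defined by the Pfaffians of size $2n$. In both cases $H$ is a variety of codimension $c$. The following lemma is known \cite{KoSe,DS}; we include a short proof in characteristic zero.

\begin{lemma}\label{lem-generic}
$J_m(H)$ is irreducible, of codimension $(m+1)c$ in $J_m(M)$.
\end{lemma}

\begin{proof}
Lift a jet of $H$ to a point of $M$ over $k[[t]]$. The left kernel of this matrix contains a unimodular vector. After a change of basis its last row is zero, and for $c=3$ so is its last column. The equations of $H$ then reduce to the determinant or the Pfaffian of the remaining square block. So $J_m(H)$ is an image of $J_m(GL)\times J_m(H_0)$, where $H_0$ is the generic determinantal or Pfaffian hypersurface. This hypersurface is a quotient of an affine space by a reductive group, so it has rational singularities \cite{Boutot}. Its jet schemes are therefore irreducible \cite{Mustata}. The codimension of $J_m(H)$ can be computed over the smooth locus of $H$.
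\end{proof}

Assume that $\bX$ is MJ-canonical. Fix a toric chart and a closed point $z\in Z$. Embed $Z$ in a large affine space over $B$. Since $\Omega_{Z/B}$ is generated at $z$ by $d+c$ elements, suitable equations of $Z$ define, near $z$, a scheme $Y\supset Z$ that is smooth of relative dimension $d+c$ over $B$. Toric varieties are Cohen--Macaulay, hence so is $Y$.

\begin{lemma}
After shrinking $Y$ around $z$, there is a morphism $\phi:Y\to M$, for some $n$, such that $Z=\phi^{-1}(H)$ as schemes.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm-rational}, $Z$ is flat over $B$. So the minimal free resolution of $\cO_{Z,z}$ over $\cO_{Y,z}$ restricts to that of the fibre. The fibre is Cohen--Macaulay of codimension $c$ in a smooth variety, so the resolution has length $c$. Thus the ideal of $Z$ is perfect of grade $c$. For $c=2$, the Hilbert--Burch theorem \cite[Theorem~1.4.17]{BH} says that such an ideal is generated by the maximal minors of an $(n+1)\times n$ matrix.

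Let $c=3$ and put $\omega=\mathcal{E}xt^3_{\cO_Y}(\cO_Z,\cO_Y)$. Near $z$ this is a maximal Cohen--Macaulay module on the normal variety $Z$, so it is reflexive. We may assume that $\Omega_{Y/B}$ is free. Where $g$ is smooth, $\omega$ is the determinant of the normal bundle, hence isomorphic to $\bigwedge^d\Omega_{Z/B}$. By Lemma~\ref{lem-smooth} and Corollary~\ref{cor-strata}, this holds outside a set of codimension at least $2$.

By \eqref{eq-codim1}, the divisor $D_X$ is reduced. So $\Omega_\bX=\Omega_X(\log D_X)$ in codimension one. It follows that $\omega$ is the pullback of the invertible sheaf $\cO_X(K_\bX)$. The Buchsbaum--Eisenbud theorem \cite[Theorem~3.4.1]{BH} says that a perfect ideal of grade $3$ in a local ring, with $\omega$ invertible, is generated by the Pfaffians of size $2n$ of an alternating matrix of size $2n+1$.
\end{proof}

Over a neighborhood of $z$, the scheme $J_m(Z/B)$ is thus the preimage of $J_m(H)$ under $J_m(Y/B)\to J_m(M)$. In other words, it is defined in $J_m(Y/B)\times J_m(H)$ by $\dim J_m(M)$ equations. The scheme $J_m(Y/B)$ has pure dimension $N+(m+1)(d+c)$. By Lemma~\ref{lem-generic}, every component of $J_m(Z/B)$ has dimension at least $N+(m+1)d$. By \eqref{eq-relative}, every component of $J_m(\bX)$ has dimension at least $(m+1)d$. This completes the proof of Theorem~\ref{thm-main}.

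\begin{example}\label{ex-sharp}
Let $X$ be the variety of $3\times3$ matrices of rank at most one, with the trivial log structure (cf.~\cite{EI,KoSe}). It is normal and Gorenstein, of dimension $5$ and embedding codimension $4$, and singular only at $0$. The fibre of $J_m(X)$ over $0$ is $\bfA^9$ for $m=1$ and $J_{m-2}(X)\times\bfA^9$ for $m\geq2$. By induction it has dimension $5m+4$, so $X$ is MJ-canonical. But tangent vectors at smooth points are matrices of rank at most $2$, while every matrix is a tangent vector at $0$. Hence $J_1(X)$ is reducible.
\end{example}

\section{Equidimensional and normal log jet schemes}

Ein and \Mus\ proved that a normal l.c.i.\ variety in characteristic zero has equidimensional jet schemes exactly when it is log canonical, and normal jet schemes exactly when it is terminal \cite{EM1}. In the logarithmic version the rank $r(E)$ enters the second condition.

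\begin{theorem}\label{thm-normal}
Let $\bX$ be an l.c.i.\ log variety in any characteristic.
\begin{enumerate}
\item $J_m(\bX)$ is equidimensional for all $m>0$ if and only if $a(E)\geq0$ for all $E$.
\item If $\bX$ is an MJ-canonical toric l.c.i., then $X$ is normal, and all $J_m(\bX)$ are reduced and Cohen--Macaulay.
\item Let $\bX$ be a toric l.c.i. Then $J_m(\bX)$ is normal for all $m>0$ if and only if $\bX$ is MJ-canonical and $a(E)+r(E)\geq2$ for all $E$ with center in $\Sing\bX$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma~\ref{lem-lower}, $J_m(\bX)$ is equidimensional if and only if its part over $X\setmin X^\circ$ has dimension at most $(m+1)d$. By Theorem~\ref{thm-formula}, this holds for all $m$ if and only if $q\,a(E)+r(E)\geq0$ for all $E$ and all $q\geq1$.

(2) For $m\geq0$, the scheme $J_m(\bX)$ is irreducible of dimension $(m+1)d$. By the proof of Lemma~\ref{lem-lower}, it is locally a complete intersection in the Cohen--Macaulay variety $B\times\bfA^{mN}$. So it is Cohen--Macaulay and, being generically smooth, reduced. By Lemma~\ref{lem-smooth} and \eqref{eq-relative}, it is normal over $X\setmin\Sing\bX$. For $m=0$, Corollary~\ref{cor-strata} and Serre's criterion show that $X$ is normal.

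(3) Suppose that the conditions on discrepancies hold. By Theorem~\ref{thm-formula}, the part of $J_m(\bX)$ over $\Sing\bX$ has codimension at least $2$. By the proof of (2) and Serre's criterion, $J_m(\bX)$ is normal.

Conversely, suppose that all $J_m(\bX)$ are normal. They are connected, since every component contains a constant jet. So they are irreducible, and $\bX$ is MJ-canonical. Suppose that some $E$ with center in $\Sing\bX$ has $a(E)+r(E)\leq1$, and put $r=r(E)$. Then $(a(E),r)$ is $(1,0)$ or $(0,1)$. Shrink $X$ around the center of $E$ so that it has a toric l.c.i.\ chart and $r(x)\leq r$ for all $x$. Apply Lemma~\ref{lem-div-to-jets} with $\fa=\Jac_\bX$ and $q=e=r+1$. For large $m$, the set $J_m(\bX)^{\fa,e}$ has codimension at most one. We get a contradiction by showing that $J_m(\bX)$ is singular along this set.

Let $\zeta$ be a closed point of $J_m(Z/B)^{\fa,e}$, lying over $b\in B$. The module $\zeta^*\Omega_{Z/B}$ over $k[t]/(t^{m+1})$ has $d+c$ generators and $c$ relations, and the $c\times c$ minors of the relations are divisible by $t^{r+1}$. Its length is therefore at least $(m+1)d+r+1$. This length is the dimension of the tangent space of the fibre $J_m(Z_b)$ at $\zeta$. The $T$-orbit of $\zeta$ maps smoothly onto the orbit of $b$, which has dimension at least $N-r$. So the tangent space of $J_m(Z/B)$ at $\zeta$ has dimension at least $(m+1)d+N+1$. This exceeds $\dim J_m(Z/B)$, and \eqref{eq-relative} finishes the proof.
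\end{proof}

\begin{example}
Give $X=\bfA^3$ the chart $\NN^2\to k[x,y,z]$ defined by $z$ and $xy-z$. It is the hypersurface $xy=z_1+z_2$. Adding translates of $x$ and $y$ to the chart as local units shows that it is a toric l.c.i. The set $\Sing\bX$ is the origin, where $r=2$. A log jet over the origin has $z(t)=x(t)y(t)=0$, so these log jets form a set of dimension at most $(m+1)+2m=3(m+1)-2$. Away from the origin $g$ is smooth, and only the main component appears. Thus $\bX$ is MJ-canonical and all $J_m(\bX)$ are normal. Yet the blowup of the origin with weights $(1,1,2)$ gives a divisor with $a(E)=0$. So, unlike in the ordinary case, normality of all jet schemes does not exclude crepant divisors over the singular locus.
\end{example}

\end{document}
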